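\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restatemain}{Theorem \ref{thm:main}}
\newtheorem*{restateexact}{Theorem \ref{thm:exact}}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\IN}{\mathsf{in}}
\newcommand{\OUT}{\mathsf{out}}

\title{All-or-Nothing Flow with Arbitrary Demands\\ and Congestion $1+\eps$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The all-or-nothing flow problem has polylogarithmic approximations with constant congestion in undirected graphs [Chekuri, Khanna and Shepherd 2004, 2005], and in directed graphs with symmetric demands [Chekuri and Ene 2015]. These results assume that no demand exceeds the smallest capacity. Without this no-bottleneck assumption, the best known guarantee for general graphs has congestion $O(\log n/\log\log n)$ [Chaturvedi et al.\ 2020].

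We remove the assumption. For arbitrary demands, weights, and edge or node capacities, we give a deterministic polylogarithmic approximation with congestion $1+\eps$, both in undirected graphs and in directed graphs with symmetric demands. With congestion exactly $1$ the problem is as hard as maximum independent set. For undirected node-capacitated instances that do satisfy the assumption, we obtain a polylogarithmic approximation with congestion exactly $1$.
\end{abstract}

\section{Introduction}

A network that receives more requests than it can carry must choose which ones to serve, and a request is often worthless unless it is served in full. The all-or-nothing flow problem (ANF) of Chekuri, Khanna and Shepherd \cite{CKS13} models this choice. We are given a capacitated graph and $k$ requests, each consisting of two terminals, a demand and a weight. We seek a set of requests of maximum weight whose demands can be routed simultaneously, where a demand may be split over many paths. An algorithm has \emph{congestion} $\rho$ if it may exceed capacities by a factor $\rho$. It is always compared with the optimum $\OPT$ that respects the capacities.

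For unit demands, ANF is a relaxation of the disjoint paths problem and is fairly well understood. In undirected edge-capacitated graphs there is an $O(\log^2 k)$-approximation with congestion $1$ \cite{CKS13,CKS05}. For node capacities, a polylogarithmic approximation with congestion $1+\eps$ is given in \cite{CKS05}. Under a standard complexity assumption, a ratio of $(\log n)^{\Omega(1)}$ is unavoidable at any constant congestion \cite{ACGKTZ}. In directed graphs the hardness rises to $n^{\Omega(1/\rho)}$ \cite{CGKT}. Chekuri and Ene \cite{CE15} avoided this barrier by considering \emph{symmetric} demands, which must be routed in both directions. For these they obtained a polylogarithmic approximation with constant congestion.

These algorithms extend to non-uniform demands only under the \emph{no-bottleneck assumption}, which says that the largest demand is at most the smallest capacity. They gather the fractional flow of several terminals at one representative, and the edges used for this must be able to carry a whole demand. The assumption is a severe restriction for a splittable problem, since it excludes every request that is too large for a single link.

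Much less is known without it. Trees admit a polylogarithmic approximation \cite{CEK09}. In general graphs, the known algorithms need congestion that grows with the instance. Even and Medina \cite{EM12} gave an online algorithm with logarithmic congestion, and Liu et al.\ \cite{LRRS19} studied a compact linear relaxation. Chaturvedi et al.\ \cite{CCLRRSW} obtained almost the full optimum, in any directed graph, with congestion $O(\min\{k,\log n/\log\log n\})$. To our knowledge, it has remained open whether a polylogarithmic approximation with constant congestion exists for arbitrary demands, even in undirected graphs.

\subsection{Our contribution}

We answer this question, with congestion arbitrarily close to $1$. An instance of Sym-ANF consists of a capacitated directed graph and requests $(s_i,t_i,d_i,w_i)$ for $1\le i\le k$, with $s_i\ne t_i$. To route request $i$ and earn its weight $w_i$, one must send $d_i$ units from $s_i$ to $t_i$ and $d_i$ units from $t_i$ to $s_i$. In undirected ANF a single flow of value $d_i$ is required. Capacities may be placed on edges, on nodes, or on both. Let $N$ be the total number of nodes, edges and requests.

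\begin{restatemain}
For every $\eps\in(0,1]$, undirected ANF and Sym-ANF with arbitrary demands, weights and capacities have a deterministic polynomial-time $O(\eps^{-2}\log^2 k\cdot\log(N/\eps))$-approximation with congestion $1+\eps$. If the weights are proportional to the demands, the ratio is $O(\eps^{-2}\log^2 k)$.
\end{restatemain}

Even for unit demands, this lowers the constant congestion of \cite{CE15} to $1+\eps$. The algorithm has three steps.
\begin{enumerate}
\item Solve the relaxation of \cite{LRRS19,CCLRRSW} and split the graph into well-linked parts, so that many requests keep nearly all of their flow inside one part.
\item Accept requests one at a time. An accepted request follows its own fractional routing away from each terminal, until it can move into a shared flow that uses only an $O(\eps)$ fraction of every capacity.
\item Join the loose ends using the well-linkedness of the part.
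\end{enumerate}
Step 1 is the well-linked decomposition of \cite{CKS05,CE15} with different parameters, and Step 3 is routing through a random intermediate vertex, as in \cite{VB81}. The new ingredient is Step 2, which replaces the gathering of terminals. A request may have to follow its own routing for a long time, filling every edge that it uses. However, all these edges touch a tight set of a single-commodity flow problem, as in the greedy algorithm for polymatroids \cite{Edm70}. The boundary of this set has capacity only $O(1/\eps)$ times the demand accepted so far. Most of the remaining fractional flow therefore avoids it, and we can accept another request.

We also study when the slack $\eps$ can be removed.

\begin{restateexact}
Under the no-bottleneck assumption, undirected ANF with node and edge capacities has a deterministic polynomial-time $O(\log^4 k)$-approximation with congestion $1$. If all demands are equal and all weights are equal, the ratio is $O(\log^2 k)$.
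\end{restateexact}

An unpublished manuscript of Chekuri and Chuzhoy \cite{CC15}, which we know only through citations, may overlap with this second theorem. Without the assumption, a $k^{1-\delta}$-approximation with congestion $1$ is NP-hard (Theorem \ref{thm:hard}). For Sym-ANF with congestion $1$, the relaxation has integrality gap $\Omega(\sqrt n)$ even with unit demands (Theorem \ref{thm:ladder}). We do not prove a matching hardness result for this last case.

\subsection{Organization}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:algorithm} derives Theorem \ref{thm:main} from our main technical statement, Theorem \ref{thm:part}, which is proved in Section \ref{sec:routing}. Section \ref{sec:exact} treats congestion $1$, and Section \ref{sec:lower} gives the lower bounds. The proofs of Lemmas \ref{lem:decomp} and \ref{lem:exactpart} are in Appendix \ref{sec:missing}.

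\section{Notation and Preliminaries}\label{sec:prelim}

All input numbers are positive rationals. We set $L=\lceil\log_2(2k)\rceil$, and $\log k$ stands for $L$ in asymptotic bounds. For a function $g$ and a set $A$ we write $g(A)=\sum_{a\in A}g(a)$. The sets of arcs leaving and entering a vertex set $A$ are $\delta^+(A)$ and $\delta^-(A)$.

\paragraph{Flows.}
A flow assigns nonnegative amounts to paths. Paths are simple and may consist of a single vertex. A flow on walks can be shortened to a flow on paths without increasing any load. Under node capacities a path loads all of its vertices, including its ends.

\paragraph{Reduction to arc capacities.}
An edge capacity can be moved to a new node that subdivides the edge, and an uncapacitated undirected edge can be replaced by two opposite arcs. A node-capacitated digraph is then replaced by its \emph{split digraph}. Each node $v$ becomes an arc $(v^\IN,v^\OUT)$ of capacity $c(v)$, and each arc $(u,v)$ becomes an uncapacitated arc $(u^\OUT,v^\IN)$. A terminal $v$ is represented by a new vertex $v^*$ with uncapacitated arcs $(v^*,v^\IN)$ and $(v^\OUT,v^*)$. Capacity $2\sum_i d_i$ suffices for uncapacitated elements. Finally, an undirected demand $d_i$ is equivalent to a symmetric demand $d_i/2$, since undirected paths can be reversed. So in Sections \ref{sec:algorithm} and \ref{sec:routing} we consider Sym-ANF in a digraph $G=(V,E)$ with $m=O(N)$ arcs and arc capacities $c$.

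\paragraph{Fractional solutions.}
A \emph{round trip} for request $i$ is a path from $s_i$ to $t_i$ followed by a path from $t_i$ to $s_i$. It is a closed walk. A \emph{plan} for $i$ is a probability distribution on round trips, given explicitly. Its load $f_i(e)$ is $d_i$ times the expected number of times the round trip uses $e$. Conditioning a plan on an event of probability at least $q$ gives a plan with load at most $f_i/q$.

A \emph{fractional solution} consists of numbers $x_i\in[0,1]$ and plans with $\sum_i x_if_i\le c$. Requests with $x_i=0$ need no plan and are discarded. The solution is \emph{strong} if also $f_i\le c$ for every $i$. A strong solution maximizing $\sum_i w_ix_i$ is found by the linear program of \cite{LRRS19,CCLRRSW}, adapted to two directions. It asks for arc flows $y_i^+$ from $s_i$ to $t_i$ and $y_i^-$ from $t_i$ to $s_i$, each of value $x_id_i$, with
\[
\sum_i (y_i^++y_i^-)\le c \qquad\text{and}\qquad y_i^++y_i^-\le x_i c\quad\text{for all } i.
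\]
Decomposing both flows into paths and choosing the two paths independently gives the plans. The optimal value is at least $\OPT$.

The \emph{mass} of request $i$ is $\mu_i=x_id_i$. We let $\pi(v)$ be the total mass of the requests that have $v$ as a terminal. Every arc set $X$ satisfies
\begin{equation}\label{eq:touch}
\sum_i \mu_i\Pr[\text{the round trip of $i$ uses an arc of } X]\le c(X).
\end{equation}

\paragraph{Well-linked graphs.}
Let $H$ be a capacitated graph with nonnegative vertex weights $\pi$ of total $\Pi>0$. We call $H$ \emph{$(\pi,\gamma)$-linked} if there is a flow of congestion at most $\gamma$ that sends $\pi(u)\pi(v)/\Pi$ units from $u$ to $v$ for every ordered pair $u\neq v$. This is the \emph{product flow}. We use the max-flow min-cut theorem for directed product flows in the following form.

\begin{theorem}[Leighton and Rao \cite{LR99}]\label{thm:LR}
There are a constant $C_0\ge1$ and a polynomial-time algorithm with the following property. Given an arc-capacitated digraph $H$, weights $\pi$ supported on at most $2k$ vertices, and $\gamma>0$, it finds either a product flow of congestion at most $\gamma$, or a set $A$ with $0<\pi(A)<\Pi$ and
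\[
c(\delta^+(A))\le \frac{C_0L}{\gamma}\min\{\pi(A),\Pi-\pi(A)\}.
\]
\end{theorem}

\section{The Algorithm for Arbitrary Demands}\label{sec:algorithm}

Fix a rational $\eta\in(0,1/8]$. We start with a version of the decomposition of \cite{CKS05,CE15} in which the surviving requests lose only an $\eta$ fraction of their flow. Its proof is in Appendix \ref{sec:missing}.

\begin{lemma}\label{lem:decomp}
Let $\gamma=4C_0L^2/\eta$. Given a fractional solution, one can find in polynomial time a partition of $V$, and for each part $U$ a set $I_U$ of requests, such that:
\begin{enumerate}
\item $G[U]$ is $(\pi|_U,\gamma)$-linked;
\item for $i\in I_U$, the round trip of $i$ lies in $G[U]$ with probability at least $1-\eta$;
\item $\sum_U\mu(I_U)\ge\frac12\sum_i\mu_i$.
\end{enumerate}
\end{lemma}

The next theorem, proved in Section \ref{sec:routing}, rounds the solution inside one part. It makes no assumption on the sizes of the demands.

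\begin{theorem}\label{thm:part}
Let $\gamma\ge1/\eta$, and let $U$ and $I=I_U$ satisfy conditions 1 and 2 of Lemma \ref{lem:decomp}. One can find in polynomial time a set $S\subseteq I$ with $d(S)\ge \eta\,\mu(I)/(9\gamma)$, and a routing of $S$ in $G[U]$ whose load on every arc $e$ is at most
\[
(1+3\eta)\max_i f_i(e)+4\eta\, c(e).
\]
\end{theorem}

\begin{lemma}\label{lem:round}
Given a fractional solution, one can route in polynomial time a set $S$ with $d(S)=\Omega(\eta^2/L^2)\sum_i x_id_i$, so that every arc $e$ has load at most $(1+3\eta)\max_i f_i(e)+4\eta\, c(e)$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:part} to every part given by Lemma \ref{lem:decomp}. The parts are disjoint, so the routings use disjoint sets of arcs.
\end{proof}

It remains to deal with weights. Their ratios to the demands may span an exponential range, but requests of very different sizes turn out not to interfere.

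\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$, undirected ANF and Sym-ANF with arbitrary demands, weights and capacities have a deterministic polynomial-time $O(\eps^{-2}\log^2 k\cdot\log(N/\eps))$-approximation with congestion $1+\eps$. If the weights are proportional to the demands, the ratio is $O(\eps^{-2}\log^2 k)$.
\end{theorem}

\begin{proof}
Take a rational $\eta\in[\eps/20,\eps/10]$ and an optimal strong solution, of value $\Lambda\geq\OPT$. If weights are proportional to demands, Lemma \ref{lem:round} gives the claim with congestion $1+7\eta$.

In general, discard the requests with $w_ix_i<\Lambda/(2k)$. This loses at most $\Lambda/2$. Each remaining request can be routed on its own, so $\Lambda/(2k)\le w_i\le\Lambda$. For an integer $j$, let class $j$ consist of the requests with $2^j\le w_i/d_i<2^{j+1}$, and set
\[
\Delta_j=\Lambda2^{-j},\qquad \kappa_j=\frac{\eta\Delta_j}{4km}.
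\]
The demands in class $j$ satisfy $\Delta_j/(4k)<d_i\le\Delta_j$.

Let $G_j$ be obtained from $G$ by deleting all arcs of capacity less than $\kappa_j$. Since $f_i\le c$, the round trip of a request $i$ in class $j$ uses a deleted arc with probability at most $m\kappa_j/d_i\le\eta$. Condition each plan of the class on avoiding these arcs, and multiply each $x_i$ by $1-\eta$. This gives a fractional solution in $G_j$ whose plans have load at most $c/(1-\eta)$. By Lemma \ref{lem:round} we can route a subset $S_j$ of class $j$ in $G_j$ with congestion
\[
\frac{1+3\eta}{1-\eta}+4\eta\le1+9\eta .
\]
Within a class, weights are proportional to demands up to a factor $2$. Hence $\sum_jw(S_j)=\Omega(\eta^2/L^2)\Lambda$.

Let $T=\lceil\log_2(8k^2m/\eta^2)\rceil$. Choose the residue modulo $T$ for which the union of the corresponding sets $S_j$ has the largest weight, and output this union. It has weight $\Omega(\eta^2/(L^2T))\Lambda$.

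Consider an arc $e$ that is used, and let $j$ be the least index in the chosen residue class whose routing uses $e$. Then $c(e)\ge\kappa_j$. A request in a later chosen class has demand at most $2^{-T}\Delta_j$, and it loads $e$ by at most twice its demand. Together these requests contribute at most
\[
2k\cdot2^{-T}\Delta_j\le\eta\kappa_j\le\eta\, c(e).
\]
The congestion is therefore at most $1+10\eta\le1+\eps$.
\end{proof}

\section{The Routing Construction}\label{sec:routing}

This section proves Theorem \ref{thm:part}. We work in $H=G[U]$, so $\delta^+$ and $\delta^-$ refer to $H$, and $\Pi=\pi(U)$.

Fix parameters $\lambda,\theta>0$. A vector $b:U\to\mathbb{R}_{\ge0}$ is \emph{out-feasible} if $H$ has a flow of load at most $\lambda c$ in which exactly $b(v)$ units start at each vertex $v$, and at most $\theta\pi(v)$ units end at each vertex $v$. We call such a flow \emph{light}. By the max-flow min-cut theorem, $b$ is out-feasible if and only if
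\begin{equation}\label{eq:gale}
b(A)\le\lambda\, c(\delta^+(A))+\theta\,\pi(A)\qquad\text{for all }A\subseteq U.
\end{equation}
A set is \emph{tight} if it satisfies \eqref{eq:gale} with equality. The following lemma holds for any digraph and any weights.

\begin{lemma}\label{lem:zone}
Let $b$ be out-feasible. There is a tight set $Z^+(b)$ that contains all tight sets, and it can be computed in polynomial time. A vertex $v$ lies outside $Z^+(b)$ if and only if $b(v)$ can be increased without losing out-feasibility. If $b'\ge b$ is out-feasible, then $Z^+(b)\subseteq Z^+(b')$.
\end{lemma}

\begin{proof}
The slack in \eqref{eq:gale} is a nonnegative submodular function of $A$ that vanishes on the empty set. So the union of all tight sets is tight. The largest possible increase of $b(v)$ is the least slack of a set containing $v$, and it is found by a maximum flow computation. It is positive exactly when $v$ lies in no tight set. A set that is tight for $b$ remains tight for $b'$.
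\end{proof}

We call $Z^+(b)$ the \emph{out-zone} of $b$. By reversing all arcs we define \emph{in-feasible} vectors and the \emph{in-zone} $Z^-(b)$. The algorithm maintains an out-feasible vector $b^+$ and an in-feasible vector $b^-$. Both are initially zero and only increase. We write $Z^+=Z^+(b^+)$, $Z^-=Z^-(b^-)$ and $Z=Z^+\cup Z^-$.

The algorithm also maintains a list of \emph{gaps}. A gap $(u,v,\sigma)$ is an obligation to send $\sigma$ units from $u$ to $v$ at the end. At all times, the gaps starting at a vertex $u$ have total amount $b^+(u)$, and those ending at $u$ have total amount $b^-(u)$.

\begin{lemma}\label{lem:absorb}
Let $P$ be a path in $H$ from $s$ to $t$, and let $a>0$. In polynomial time one can add gaps of total amount at most $a$, keeping $b^+$ and $b^-$ feasible, and find a flow on subpaths of $P$, called the \emph{heavy flow}, such that:
\begin{enumerate}
\item any routing of the new gaps extends the heavy flow to a flow of value $a$ from $s$ to $t$;
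\item the heavy flow has load at most $a$ on each arc;
\item every arc that carries heavy flow has an end in the updated set $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=v_0v_1\cdots v_h$. Repeat the following while part of the amount $a$ remains. Let $j$ be the least index with $v_j\notin Z^+$, or $j=\infty$ if there is none. Let $l$ be the greatest index with $v_l\notin Z^-$, or $l=-\infty$ if there is none.

If $j\ge l$, send the whole remaining amount along $P$ as heavy flow and stop. In this case every arc of $P$ has its tail in $Z^+$ or its head in $Z^-$.

If $j<l$, let $\sigma$ be the largest number, not exceeding the remaining amount, by which both $b^+(v_j)$ and $b^-(v_l)$ can be feasibly increased. By Lemma \ref{lem:zone}, $\sigma>0$. Make these increases, add the gap $(v_j,v_l,\sigma)$, and subtract $\sigma$ from the remaining amount. Send $\sigma$ units of heavy flow along $v_0\cdots v_j$ and along $v_l\cdots v_h$. These two subpaths are disjoint. The arcs of the first have their tails in $Z^+$, and the arcs of the second have their heads in $Z^-$.

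Zones only grow, so the three properties hold at the end. Every iteration but the last adds $v_j$ to $Z^+$ or $v_l$ to $Z^-$. There are thus at most $2|U|+1$ iterations.
\end{proof}

We refer to this procedure as \emph{absorbing} $P$ with amount $a$. It only adds and subtracts existing quantities, so all numbers keep polynomial length.

\begin{lemma}\label{lem:close}
All gaps can be routed simultaneously in $H$ with congestion at most $2\lambda+2\theta\gamma$.
\end{lemma}

\begin{proof}
Fix light flows for $b^+$ and $b^-$. For a gap $(u,v,\sigma)$, make three independent random choices. Choose a path of the first light flow that starts at $u$, with probability proportional to its amount, and let $u'$ be its last vertex. Choose in the same way a path of the second light flow that ends at $v$, and let $v'$ be its first vertex. Choose a vertex $z$ with probability $\pi(z)/\Pi$. Walk from $u$ to $u'$ on the first path, then from $u'$ to $z$ and from $z$ to $v'$ on random paths of the product flow, and then from $v'$ to $v$ on the second path. Spread the amount $\sigma$ according to the distribution of this walk.

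Summed over all gaps, the first and last segments reproduce the two light flows. They have load at most $2\lambda c$. At most $\theta\pi(u')$ units of the first light flow end at $u'$, so the second segments send at most $\theta\pi(u')\pi(z)/\Pi$ units from $u'$ to $z$. Their load is therefore at most $\theta\gamma c$. The same bound holds for the third segments.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:part}]
Set $\lambda=\eta$ and $\theta=\eta/\gamma$. Call a request of $I$ \emph{eligible} if it has not been accepted, and its round trip lies in $H-Z$ with probability at least $1-2\eta$. While some request $i$ is eligible, accept it, and condition its plan on lying in $H-Z$ for the current set $Z$. Then absorb both paths of each round trip in the conditioned plan, each with amount $d_i$ times the conditional probability of that round trip. When no request is eligible, route the gaps by Lemma \ref{lem:close}. Let $S$ be the set of accepted requests. By Lemma \ref{lem:absorb}, each of them is routed in full in both directions.

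We first bound the load. Once request $i$ has been processed, every arc carrying its heavy flow has an end in $Z$. The conditioned plans of later requests avoid $Z$, so they do not use these arcs. Hence each arc $e$ carries heavy flow of at most one request $i$, and this load is at most $f_i(e)/(1-2\eta)\le(1+3\eta)f_i(e)$. The gaps add at most $(2\lambda+2\theta\gamma)c(e)=4\eta\, c(e)$.

Now let $D=d(S)$. We have $b^+(U)=b^-(U)\le2D$, and both final zones are tight. Therefore
\[
\pi(Z)\le\frac{4D}{\theta}=\frac{4\gamma D}{\eta}
\qquad\text{and}\qquad
c(X)\le\frac{4D}{\eta},\quad\text{where } X=\delta^+(Z^+)\cup\delta^-(Z^-).
\]
We divide $I$ into three groups.
\begin{itemize}
\item The accepted requests have mass at most $D$, since $\mu_i\le d_i$.
\item The other requests with $s_i\in Z$ have mass at most $\pi(Z)\le4\gamma D/\eta$.
\item Let $i$ be any remaining request. It is not eligible, so with probability more than $\eta$ its round trip lies in $H$ and meets $Z$. Such a round trip is a closed walk through $s_i\notin Z$. It must leave $Z^+$ or enter $Z^-$, so it uses an arc of $X$. By \eqref{eq:touch}, this group has mass at most $c(X)/\eta\le4D/\eta^2\le4\gamma D/\eta$.
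\end{itemize}
Adding the three bounds gives $\mu(I)\le9\gamma D/\eta$.
\end{proof}

\section{Undirected Graphs with Small Demands}\label{sec:exact}

We now remove the slack $\eps$ for undirected graphs under the no-bottleneck assumption. As in Section \ref{sec:prelim}, we may assume that all capacities are on nodes. The idea is to start each request on two paths that share only cut vertices, which leaves spare capacity everywhere else. The cut vertices that carry heavy flow are then cleared of all other flow. This gives the following lemma, proved in Appendix \ref{sec:missing}.

\begin{lemma}\label{lem:exactpart}
Let $H$ be a $(\pi,\gamma)$-linked undirected graph with unit node capacities, where $\gamma\ge1$ and $\pi\le1$. Let $I$ be a set of unit-demand requests whose $2|I|$ terminals are distinct vertices of $H$, with $\pi(s_i)=\pi(t_i)=\mu_i>0$. One can route $\Omega(\mu(I)/\gamma)$ requests of $I$ with congestion $1$ in polynomial time.
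\end{lemma}

\begin{lemma}\label{lem:unit}
Given a fractional solution $x$ of an undirected instance with unit demands and positive integer node capacities, one can route $\Omega(\sum_ix_i/L^2)$ requests with congestion $1$ in polynomial time.
\end{lemma}

\begin{proof}
We may assume that capacities are at most $k$. Replace each node $v$ by $c(v)$ copies, each adjacent to all copies of the neighbors of $v$. Give each request two new private terminals, adjacent to all copies of the respective old terminals. With unit node capacities, $x$ remains feasible, and every routing maps back to a routing of the same requests in the original graph.

Apply Lemma \ref{lem:decomp} with $\eta=1/8$ to the split digraph, where $\mu_i=x_i/2$. For a part $U$ with $I_U\neq\emptyset$, let $H_U$ be the undirected subgraph induced by the nodes $v$ with $v^\IN,v^\OUT\in U$. These subgraphs are disjoint. A path from $u^*$ to $v^*$ inside $U$ traverses whole arcs $(z^\IN,z^\OUT)$, including those of $u$ and $v$, so it corresponds to a path in $H_U$. After moving the weight of each $v^*\in U$ to $v$, the graph $H_U$ is therefore $(\pi,\gamma)$-linked with $\gamma=O(L^2)$. Apply Lemma \ref{lem:exactpart} to each pair $H_U,I_U$.
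\end{proof}

\begin{theorem}\label{thm:exact}
Under the no-bottleneck assumption, undirected ANF with node and edge capacities has a deterministic polynomial-time $O(\log^4 k)$-approximation with congestion $1$. If all demands are equal and all weights are equal, the ratio is $O(\log^2 k)$.
\end{theorem}

\begin{proof}
Discard the requests whose terminals are not connected. Then $\OPT\ge w_{\max}$, so discarding those with $w_i<w_{\max}/(2k)$ loses at most half of the optimum. The requests with $d_i\le d_{\max}/k$ can all be routed together on arbitrary paths. The others fall into $O(L^2)$ classes. In each class the weights agree up to a factor $2$, and the demands lie in $(d/2,d]$ for some $d\le d_{\max}$.

For one class, raise all demands to $d$ and round all capacities down to multiples of $d$. No capacity shrinks by more than half, since all are at least $d$. Thus any previously routable subset of the class gives a fractional solution with $x_i=1/4$ on that subset. After scaling by $1/d$ and solving the relaxation, Lemma \ref{lem:unit} gives an $O(L^2)$-approximation for the class. We output the best solution found. For equal demands and weights there is only one class.
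\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{Large Demands}

Large demands are known to make unsplittable routing hard \cite{SV17}. The following simple reduction shows that splitting does not help unless some slack is allowed.

\begin{theorem}\label{thm:hard}
Consider undirected ANF with unit edge capacities, unit weights, equal demands and a common sink. For every $\delta>0$, a $k^{1-\delta}$-approximation with congestion $1$ is NP-hard. For every $\eps\in(0,1/2]$, there is an instance with a strong fractional solution of value at least $1/(4\eps)$ in which only one request can be routed with congestion $1+\eps$.
\end{theorem}

\begin{proof}
Let $J$ be a graph on $\{1,\dots,k\}$ with maximum degree $\Delta\ge1$. Create vertices $s_1,\dots,s_k$ and $t$. For each edge $ij$ of $J$, add a vertex $z_{ij}$ adjacent to $s_i$, $s_j$ and $t$. Add $\Delta-\deg_J(i)$ parallel edges between $s_i$ and $t$. Request $i$ asks for $\Delta$ units from $s_i$ to $t$. Its \emph{natural routing} sends one unit on each of these parallel edges and on each path $s_iz_{ij}t$.

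The natural routings of an independent set of $J$ are edge-disjoint. If $ij$ is an edge of $J$, then only $2\Delta-1$ edges leave $\{s_i,s_j,z_{ij}\}$, while routing both requests sends $2\Delta$ units out of this set. So for any congestion in $[1,1+1/(2\Delta-1))$, the routable sets are exactly the independent sets. The first claim follows because maximum independent set is NP-hard to approximate within $k^{1-\delta}$ \cite{Zuc07}.

For the second claim, take $J=K_{\Delta+1}$ with $\Delta=\lfloor1/(2\eps)\rfloor$. The natural routings with $x_i=1/2$ form a strong solution of value $(\Delta+1)/2\ge1/(4\eps)$.
\end{proof}

\subsection{Directed Graphs with Unit Demands}

In a directed graph, the two flows of one request can force each other along long paths. The same effect drives the switch gadget of Fortune, Hopcroft and Wyllie \cite{FHW80}.

\begin{theorem}\label{thm:ladder}
For every $k$ there is a Sym-ANF instance with $2k^2+2k$ nodes, unit demands and weights, and node capacities in $\{1,2\}$, that has a strong fractional solution of value $k/2$ but in which only one request can be routed with congestion $1$.
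\end{theorem}

\begin{proof}
The terminals $s_i,t_i$ have capacity $2$. For each $i\in\{1,\dots,k\}$, \emph{ladder $i$} consists of the unit-capacity nodes $q_{i,1},\dots,q_{i,k}$ and $p_{i,1},\dots,p_{i,k}$. The arcs are those of the paths
\begin{align*}
P_i&=s_i,\ q_{i,1},\dots,q_{i,k},\ q_{i+1,i},\,p_{i+1,i},\ q_{i+2,i},\,p_{i+2,i},\ \dots,\ q_{k,i},\,p_{k,i},\ t_i,\\
Q_i&=t_i,\ p_{i,k},\dots,p_{i,1},\ s_i,
\end{align*}
where $P_k$ goes from $q_{k,k}$ directly to $t_k$. The paths $P_i$ and $Q_i$ share only their ends, and every ladder node lies on at most two of the round trips $(P_i,Q_i)$. So these round trips with $x_i=1/2$ form a strong solution.

Suppose that request $i$ is routed with congestion $1$. We show by induction on $a$ that all its forward paths contain $q_{i,a}$ and all its backward paths contain $p_{i,a}$. For $a=1$, these nodes are the only out-neighbor and the only in-neighbor of $s_i$. Suppose that the claim holds for some $a<k$. Then both nodes are saturated, so no forward path contains $p_{i,a}$ and no backward path contains $q_{i,a}$. The only out-neighbor of $q_{i,a}$ other than $p_{i,a}$ is $q_{i,a+1}$. The only in-neighbor of $p_{i,a}$ other than $q_{i,a}$ is $p_{i,a+1}$. The claim follows for $a+1$. Hence request $i$ saturates all of ladder $i$.

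Now let $j<i$. The nodes $t_1,\dots,t_k$ can be entered only from ladder $k$. Before a path from $s_j$ first reaches one of them, its ladder index increases by at most one at a time. Every path from $s_j$ to $t_j$ therefore meets ladder $i$, and request $j$ cannot be routed.
\end{proof}

\appendix
\section{Missing Proofs}\label{sec:missing}

\begin{proof}[Proof of Lemma \ref{lem:decomp}]
Let $M=\sum_i\mu_i$, so that $\pi(V)=2M$. Let $\varphi=C_0L/\gamma=\eta/(4L)$. Start with the single part $V$, and keep $\pi$ fixed throughout. Apply Theorem \ref{thm:LR} to each part $U$. If it returns a set $A$, replace $U$ by $A$ and $U\setminus A$, and mark the arcs from $A$ to $U\setminus A$. Both new parts have positive weight, so there are fewer than $2k$ splits. At the end every part is linked.

The arcs marked in one split have capacity at most $\varphi$ times the weight of the lighter side. A vertex $v$ of positive weight is on the lighter side at most $\log_2(2M/\pi(v))$ times. A distribution on at most $2k$ points has entropy at most $L$, so the marked arcs have total capacity at most
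\[
\varphi\sum_{v:\,\pi(v)>0}\pi(v)\log_2\frac{2M}{\pi(v)}\le 2\varphi ML=\frac{\eta M}{2}.
\]

Consider a round trip that is not contained in one final part, and the first split that separates two of its vertices. The round trip is a closed walk in $G[U]$ that meets both $A$ and $U\setminus A$, so it uses a marked arc. By \eqref{eq:touch}, the requests whose round trip uses a marked arc with probability more than $\eta$ have mass at most $M/2$. Put each other request $i$ into $I_U$, where $U$ is the part that contains $s_i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exactpart}]
Write $V=V(H)$, $\Pi=\pi(V)$ and $K=\mu(I)\le\Pi$, and assume that $I\neq\emptyset$. Set
\[
\lambda=\frac1{100},\qquad\theta=\frac{\lambda^2}{\gamma},\qquad r=\left\lfloor\frac{\lambda\theta K}{2}\right\rfloor.
\]
If $r=0$, then $K=O(\gamma)$, and it suffices to route one request along a path. Otherwise we accept $r$ requests in $r$ rounds, and route at least half of them.

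The product flow sends $2\pi(A)\pi(V\setminus A)/\Pi$ units between a set $A$ and its complement. So if every path between them meets a vertex set $T$, then
\begin{equation}\label{eq:sep}
\min\{\pi(A),\pi(V\setminus A)\}\le\gamma|T|.
\end{equation}

\medskip\noindent\emph{Zones.}
We maintain a single vector $b$ on $V$. It is \emph{feasible} if $H$ has a flow of node load at most $\lambda$, again called light, in which $b(v)$ units start and at most $\theta\pi(v)$ units end at each $v$. This is out-feasibility in the split digraph, with $b(v)$ placed at $v^\IN$, weight $\pi(v)$ placed at $v^\OUT$, and capacity more than $\theta\Pi/\lambda$ on the arcs $(u^\OUT,v^\IN)$.

Let $A$ be the out-zone of Lemma \ref{lem:zone} in this digraph. No arc $(u^\OUT,v^\IN)$ leaves $A$, since $b(V)\le\theta\Pi$. If $v^\OUT\in A$, then adding $v^\IN$ keeps $A$ tight, so $v^\IN\in A$. Define the \emph{zone} $Z=\{v:v^\IN\in A\}$ and its \emph{boundary} $W=\{v\in Z:v^\OUT\notin A\}$. Then no edge joins $Z\setminus W$ to $V\setminus Z$, and
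\begin{equation}\label{eq:nodetight}
b(Z)=\lambda|W|+\theta\pi(Z\setminus W).
\end{equation}
We need the following property.
\begin{quote}
$(*)$ In a light flow for any feasible $b'\ge b$, no path steps from $V\setminus Z$ into $Z$.
\end{quote}
To see this, charge each path its amount once for every vertex of $W$ on it, and once more if it ends in $Z\setminus W$. The total charge is at most the right side of \eqref{eq:nodetight}. Every path that starts in $Z$ is charged at least once, and these paths have total amount at least $b(Z)$. So they are charged exactly once, and all other paths are never charged. A path that steps into $Z$ does so at a vertex of $W$. If it started in $Z$, it also left through another vertex of $W$. Both cases are impossible, which proves $(*)$.

Each round will increase $b(V)$ by at most $2$. Thus $b(V)\le2r\le\lambda\theta K$ at all times. By \eqref{eq:nodetight}, and since $r\ge1$ implies $\theta K\ge1$, we always have
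\begin{equation}\label{eq:sizes}
|W|\le 2r/\lambda\le\theta K,\qquad \pi(Z\setminus W)\le\lambda K,\qquad \gamma(|W|+1)\le2\lambda^2K.
\end{equation}

\medskip\noindent\emph{Choosing a request.}
We claim that for every $v\notin Z$, the graph $H-Z-v$ has a component $C_v$ of weight more than $\Pi/2$. By \eqref{eq:sizes} and $\pi\le1$, the set $Z\cup\{v\}$ has weight less than $\Pi/4$. If the claim failed, some union of components would have weight between $\Pi/4$ and $\Pi/2$. This contradicts \eqref{eq:sep} with $T=W\cup\{v\}$. All the sets $C_v$ lie in one component $C$ of $H-Z$, and \eqref{eq:sep} gives $\pi(V\setminus C)\le\gamma|W|$.

For $v\in C$, let $R_v=C\setminus C_v$. This set is connected and contains $v$. Every path in $C$ that leaves $R_v$ passes through $v$. The sets $R_v$ form a laminar family. Indeed, if $u\in R_v$, then $C_v$ is connected in $H-Z-u$, so $C_v\subseteq C_u$ and $R_u\subseteq R_v$. The case $v\in R_u$ is symmetric. Otherwise, $R_v$ is a connected set that avoids $u$ and contains $v\in C_u$, so it is disjoint from $R_u$. The maximal sets $R_v$ thus partition $C$. We call them \emph{lobes}, and call $v$ the \emph{root} of the lobe $R_v$.

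A lobe $R$ is \emph{small} if $\pi(R)\le4\gamma$. Every lobe has weight less than $\Pi/2$, so the product flow sends at least $\pi(R)/2$ units from $R$ to $V\setminus R$. At most $\gamma$ units pass through the root, and the rest meet $W$. For a lobe that is not small, the rest is at least $\pi(R)/4$. These lobes therefore have total weight at most $4\gamma|W|$.

It follows that the vertices outside the small lobes have weight at most $5\gamma|W|\le5\lambda^2K<K/2$. The requests accepted so far have mass at most $r\le K/2$. So some request that has not been accepted has both terminals in small lobes, and we accept it. Number the accepted requests by their rounds. Let $Z_i$ be the zone at the start of round $i$, and $Z_{r+1}$ the final zone.

\medskip\noindent\emph{Processing request $i$.}
Call a vertex \emph{critical for $i$} if it lies on every path from $s_i$ to $t_i$ in $H-Z_i$. If $v$ is critical, then $s_i$ and $t_i$ are not both in $C_v$, so one of them is in $R_v$. By laminarity, $v$ lies in the lobe of that terminal. Hence all critical vertices lie in the two small lobes of round $i$ that contain $s_i$ and $t_i$.

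Give critical vertices capacity $2$ and all other vertices of $H-Z_i$ capacity $1$. Every vertex cut between $s_i$ and $t_i$ then has capacity at least $2$. So there are two paths from $s_i$ to $t_i$ in $H-Z_i$ that share only critical vertices.

We absorb each of these paths $P$ with amount $1/2$, as follows. If $P$ lies in the current zone, send the remaining amount along $P$ as heavy flow. Otherwise, let $u$ and $v$ be the first and last vertices of $P$ outside the zone. Increase $b(u)$ and $b(v)$ by $\sigma$ each, or $b(u)$ by $2\sigma$ if $u=v$. Here $\sigma>0$ is the largest feasible value not exceeding the remaining amount, and it is found by a linear program. Record the gap $(u,v,\sigma)$, and send $\sigma$ units of heavy flow through the vertices of $P$ strictly before $u$ and strictly after $v$. Repeat with the amount that remains. Every iteration but the last puts $u$ or $v$ into the zone, and each at most doubles the common denominator, so this takes polynomial time.

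All heavy flow of request $i$ lies in $Z_{i+1}\setminus Z_i$. Its load is at most $1/2$, except at critical vertices. Say that a vertex is \emph{reserved for $i$} if it is critical for $i$ and lies in $Z_{i+1}\setminus Z_i$. These difference sets are disjoint. So a vertex reserved for $i$ carries no heavy flow of another request, and an unreserved vertex carries at most $1/2$ unit of heavy flow.

\medskip\noindent\emph{Closing the gaps.}
Fix a light flow for the final vector $b$. Route each gap as in Lemma \ref{lem:close}: both of its ends follow light paths, and then paths of the product flow to a common random vertex $z$, chosen with probability $\pi(z)/\Pi$. Call the latter paths \emph{core paths}, ignoring those that have only one vertex. The light paths have node load at most $\lambda$. The core paths have node load at most $\theta\gamma=\lambda^2$ and total amount at most $2r$. Each accepted request now has a flow of value $1$ on walks, and every unreserved vertex has load at most $1/2+\lambda+\lambda^2\le3/4$.

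Delete every walk that contains a light path or a core path meeting a reserved vertex. We bound the amount deleted.
\begin{itemize}
\item Suppose that a light path meets a vertex reserved for $i$. This vertex lies in one of two small lobes of round $i$. By $(*)$, the path stays outside $Z_i$ from that vertex on. So it passes through the root of the lobe or ends inside the lobe. Such paths have total amount at most $2(\lambda+4\theta\gamma)\le3\lambda$ for each $i$.
\item A core path that meets a reserved vertex meets the final zone $Z$. So it meets the final boundary $W$ or lies inside $Z\setminus W$. By \eqref{eq:sizes}, paths of the first kind have total amount at most $\lambda^2|W|\le2\lambda r$. Paths of the second kind have $z\in Z\setminus W$, so their total amount is at most $2r\,\pi(Z\setminus W)/\Pi\le2\lambda r$.
\end{itemize}
In all, at most $7\lambda r$ units are deleted. At most $28\lambda r<r/2$ requests lose more than $1/4$ unit, and we discard them. Scale the flow of each other request back to value $1$, which multiplies it by at most $4/3$, and shorten its walks to paths.

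Every unreserved vertex now has load at most $1$. A vertex reserved for $i$ is used only by request $i$, whose flow consists of simple paths of total amount $1$. So its load is also at most $1$. We have routed at least $r/2=\Omega(K/\gamma)$ requests.
\end{proof}

\end{document}
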